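\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\iocr}{\mathrm{iocr}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Crossing numbers of $K_{m,n}$ and $K_n$ on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The planar crossing numbers of $K_{m,n}$ and $K_n$ were recently determined by OpenAI. On the other closed surfaces much less is known. We prove the following:
\begin{itemize}
\item[(i)] on every surface of Euler genus $g$, the crossing number of $K_{4,n}$ is $r\bigl(2n-(g+2)(r+1)\bigr)$, where $r=\floor{n/(g+2)}$;
\item[(ii)] the strong Hanani--Tutte theorem holds for every $K_{m,n}$ on every surface;
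\item[(iii)] the toroidal crossing number of $K_{m,n}$ is asymptotically at least $8/9$ of the upper bound of Guy and Jenkyns; and
\item[(iv)] the crossing number of $K_n$ in the projective plane is asymptotically at least $0.916$ of the best known upper bound.
\end{itemize}
The earlier ratios known to us are about $0.5$ in (iii) and $0.56$ in (iv). All four results come from one inequality, valid for every bipartite graph on every surface, which has Euler's bound and Zarankiewicz's formula as special cases. To prove it, we turn a drawing into a symmetric block matrix of small rank in which each crossing has rank one. We show that the diagonal blocks are nonsingular, and we apply an analogue of Tur\'an's theorem for ranks.
\end{abstract}

\section{Introduction}

Tur\'an's brick factory problem~\cite{turan} asks for the least number of crossings in a plane drawing of $K_{m,n}$. Since the 1960s the same question has been studied on other surfaces, together with its companion for $K_n$.

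Throughout, $\Sigma$ is a closed connected surface, orientable or not, and $g=2-\chi(\Sigma)$ is its \emph{Euler genus}. Graphs are simple. In a \emph{drawing} in $\Sigma$, edges are simple arcs that avoid the vertices except at their ends. Apart from common ends, two edges meet in finitely many points, each of which is a crossing of exactly two edges. The \emph{crossing number} $\Cr_\Sigma(G)$ is the least number of crossings in a drawing of $G$ in $\Sigma$. As is well known, adjacent edges do not cross in a drawing attaining this minimum. The \emph{independent odd crossing number} $\iocr_\Sigma(G)\le\Cr_\Sigma(G)$ is the least number of pairs of nonadjacent edges that cross an odd number of times. We omit $\Sigma$ when it is the sphere.

Zarankiewicz's Conjecture asserted that $\Cr(K_{m,n})$ equals
\[
Z(m,n)=\Bigl\lfloor\frac{m-1}{2}\Bigr\rfloor\Bigl\lfloor\frac{m}{2}\Bigr\rfloor\Bigl\lfloor\frac{n-1}{2}\Bigr\rfloor\Bigl\lfloor\frac{n}{2}\Bigr\rfloor .
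\]
Kleitman~\cite{kleitman} proved it for $m\le 6$. De Klerk, Maharry, Pasechnik, Richter and Salazar~\cite{dk} obtained $0.83$ of the conjectured value asymptotically, from a quadratic program indexed by cyclic orderings. In 2026 OpenAI proved the conjecture~\cite{oaib}, and also Hill's conjecture for $K_n$~\cite{oaic}, by a polynomial method. Accounts and extensions are due to Balko~\cite{balko}, Salazar~\cite{salazar}, and Schaefer and \v{S}tefankovi\v{c}~\cite{ss}. The last authors show that both formulas hold for $\iocr$.

For general $\Sigma$, Richter and \v{S}ir\'a\v{n}~\cite{rs} found $\Cr_\Sigma(K_{3,n})$. The value of $\Cr_\Sigma(K_{4,n})$ has been found only on a few surfaces of small genus, among them the projective plane $\mathbb P$ and the torus $\mathbb T$, by Ho~\cite{ho1,ho2}. For larger graphs we have the constructions of Guy and Jenkyns~\cite{gj}, of Guy, Jenkyns and Schaer~\cite{gjs}, and of Arroyo \emph{et al.}~\cite{amrss}. They give, respectively,
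\begin{equation}\label{upper}
\begin{gathered}
\Cr_{\mathbb T}(K_{m,n})\le T(m,n):=\frac16\binom{m-1}{2}\binom{n-1}{2},\qquad
\Cr_{\mathbb T}(K_n)\le\frac{59}{216}\binom{n-1}{4},\\
\Cr_{\mathbb P}(K_n)\le(0.0123+o(1))\,n^4 .
\end{gathered}
\end{equation}
The best lower bounds that we know of come from counting copies of $K_{4,n}$ and using Ho's values. Their leading terms, in the same order, are $m^2n^2/48$, $n^4/192$ and $n^4/144$.

Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a bipartite graph with classes of sizes $m$ and $n$ and with $e$ edges, and let $\Sigma$ have Euler genus $g$. For all integers $r\ge1$ and $1\le s\le m-1$,
\[
\Cr_\Sigma(G)\ \ge\ rs\Bigl(e-(s+1)n-(r+1)m+\bigl(1-\tfrac g2\bigr)(r+1)(s+1)\Bigr).
\]
If $s=1$, the same bound holds for $\iocr_\Sigma(G)$.
\end{theorem}

The case $r=s=1$ is the bound given by Euler's formula. For complete bipartite graphs the theorem reads
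\begin{equation}\label{complete}
\Cr_\Sigma(K_{m,n})\ \ge\ rs\Bigl((m-s-1)(n-r-1)-\tfrac g2(r+1)(s+1)\Bigr).
\end{equation}
With $g=0$, $s=\floor{(m-1)/2}$ and $r=\floor{(n-1)/2}$, the right side is $Z(m,n)$. We shall see that the best choice of $r$ and $s$ also gives the exact value for $m=4$ on every surface. We fall short of a full solution: for $g>0$ and $m\ge5$, we do not determine the asymptotic value of $\Cr_\Sigma(K_{m,n})$, nor that of $\Cr_\Sigma(K_n)$.

The proof runs as follows. Let $(A,B)$ be the bipartition. As in~\cite{kleitman,dk}, we count crossings between the stars of two vertices $b,b'\in B$. To each $b$ we attach a vector space $U_b$, and we define a symmetric bilinear form on $\bigoplus_b U_b$. Its block for $b$ and $b'$ has rank at most the number of crossings between their stars, and the topology of $\Sigma$ bounds its total rank (Lemma~\ref{reduction}). Its diagonal blocks are nonsingular (Lemma~\ref{diagonal}). A matrix of small rank with nonsingular diagonal blocks must have large ranks off the diagonal (Proposition~\ref{turan}).

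This is a development of OpenAI's method, as presented in~\cite{balko,ss}. From there we take the weighting of Tutte's intersection form~\cite{tutte} by polynomials in vertex labels, the repeated division by differences of labels, and the isotropy argument that gains a factor of two. Proposition~\ref{turan} is an abstract form of the last two ideas. The use of characteristic two follows~\cite{ss}. The nonsingularity lemmas of~\cite{balko,ss} concern, in our notation, the case where $s$ is about half the degree of the vertex, which is what $K_{m,n}$ needs in the plane. Other surfaces and other graphs need other values of $s$, and we treat all of them by an induction that follows Euclid's algorithm.

Section~\ref{setup} constructs the bilinear form. Section~\ref{rank} contains the linear algebra and completes the proof of Theorem~\ref{main}. In Section~\ref{consequences} we derive the results stated in the abstract and a crossing lemma for bipartite graphs.

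\section{A rank problem yielding a lower bound for $\Cr_\Sigma(G)$}\label{setup}

Fix a drawing $\dd$ of $G$ in $\Sigma$ and an integer $s$ with $1\le s\le m-1$. Let $|A|=m$ and $|B|=n$. For $b\in B$, let $N(b)\subseteq A$ be the set of neighbours of $b$. Cut the cyclic order of the edges at $b$, read in either direction, to obtain a linear order $<_b$ on $N(b)$. Write $\Cr_\dd(ba,b'a')$ for the number of crossings between two edges.

We first record the intersections of $\dd$ with a displaced copy of itself, as in~\cite{ss}. Call the original drawing red and the copy blue. Outside small discs around the vertices, each blue edge runs alongside its red edge. In the disc around $b\in B$, put the blue vertex in the sector between the last and first red edges. Lead the blue edge $ba'$ around $b$, so that it crosses once each red edge $ba$ with $a<_ba'$ and crosses no later red edge. In the discs around the vertices of $A$, complete the blue edges arbitrarily, in general position.

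Let $\Omega(f,f')\in\FF_2$ be the parity of the number of crossings of the red edge $f$ with the blue edge $f'$. For $a\ne a'$ we have, modulo $2$,
\begin{equation}\label{omega}
\Omega(ba,b'a')=\Cr_\dd(ba,b'a')+
\begin{cases}1&\text{if $b=b'$ and $a<_ba'$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The values with $a=a'$ will not matter.

Let $t_a$ $(a\in A)$ be independent indeterminates and let $\KK=\FF_2(t_a:a\in A)$. Extend $\Omega$ bilinearly to $1$-chains of $G$ over $\KK$. The red and blue copies of a cycle are homologous. Hence, for any two $1$-cycles $z,z'$,
\begin{equation}\label{homology}
\Omega(z,z')=[z]\cdot[z'],
\end{equation}
where the right side is the intersection form on $H_1(\Sigma;\KK)$. This space has dimension $g$, because $\KK$ has characteristic two.

Let $V$ be the space of polynomials in $\KK[y]$ of degree less than $s$. For $N\subseteq A$ put
\[
U(N)=\Bigl\{(u_a)_{a\in N}\in V^N \Bigm| \sum_{a\in N}t_a^{\,j}u_a=0\ \text{ for }0\le j\le s\Bigr\}.
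\]
By Vandermonde's determinant, $\dim U(N)=s\max\{|N|-s-1,0\}$. (The equations are of the kind that define stresses in bipartite rigidity~\cite{knn}.) Set $U_b=U(N(b))$ and $W=\bigoplus_{b\in B}U_b$. An element $u\in W$ thus assigns a polynomial $u_{ba}\in V$ to each edge $ba$. Define
\begin{equation}\label{form}
Q(u,v)=\sum_{ba,\ b'a'}\Omega(ba,b'a')\,(t_a+t_{a'})\,u_{ba}(t_{a'})\,v_{b'a'}(t_a),
\end{equation}
where the sum is over ordered pairs of edges. Terms with $a=a'$ vanish. Let $Q_{bb'}$ be the restriction of $Q$ to $U_b\times U_{b'}$.

\begin{lemma}\label{reduction}
The form $Q$ is symmetric, and the following hold.
\begin{itemize}
\item[(a)] $\dim W\ge s\bigl(e-(s+1)n\bigr)$.
\item[(b)] For $b\neq b'$, the rank of $Q_{bb'}$ is at most the number of pairs of edges $ba$, $b'a'$ with $a\ne a'$ that cross an odd number of times.
\item[(c)] The rank of $Q$ is at most $2s(m-s-1)+s(s+1)g$.
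\end{itemize}
\end{lemma}

\begin{proof}
If $u\in U_b$ and $v\in U_{b'}$ with $b\ne b'$, then $Q(u,v)=Q(v,u)$ by~\eqref{omega}. If $u,v\in U_b$, then $\Omega(ba,ba')+\Omega(ba',ba)=1$ for $a\ne a'$, and so
\[
Q(u,v)+Q(v,u)=\sum_{a'}\sum_a(t_a+t_{a'})\,v_{ba'}(t_a)\,u_{ba}(t_{a'}).
\]
Each inner sum is zero by the definition of $U_b$, since $(x+t_{a'})v_{ba'}(x)$ has degree at most $s$ in $x$. Thus $Q$ is symmetric.

Part (a) follows from the formula for $\dim U(N)$. Part (b) holds because each term of~\eqref{form} is a bilinear form of rank at most one.

For (c), define $\partial u=\bigl(\sum_b u_{ba}\bigr)_{a\in A}$, the sum being over the neighbours $b$ of $a$. This maps $W$ into $U(A)$. Its kernel $W_0$ therefore has codimension at most $s(m-s-1)$.

For $u\in W_0$, write $u_{ba}=\sum_{i<s}u_{ba,i}\,y^i$ and consider the chains
\[
z_{i,j}(u)=\sum_{ba}u_{ba,i}\,t_a^{\,j}\cdot ba\qquad(0\le i<s,\ 0\le j\le s).
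\]
Their boundaries vanish on $B$ by the definition of $U_b$, and on $A$ because $\partial u=0$. So they are cycles. Expanding~\eqref{form}, we obtain for $u,v\in W_0$
\[
Q(u,v)=\sum_{i,l<s}\Bigl(\Omega\bigl(z_{i,l+1}(u),z_{l,i}(v)\bigr)+\Omega\bigl(z_{i,l}(u),z_{l,i+1}(v)\bigr)\Bigr).
\]
By~\eqref{homology}, this depends on $u$ only through the $s(s+1)$ homology classes $[z_{i,j}(u)]$. Hence $Q$ has rank at most $s(s+1)g$ on $W_0$. Passing from $W_0$ to $W$ increases the rank by at most twice the codimension.
\end{proof}

\paragraph{Remark.}
The bound on the total rank is information that the program of~\cite{dk} does not use. That program bounds each pair of stars separately, in terms of their cyclic orderings, and this loses something already for $m=5$. Let $\rho=(0\,1\,2\,3\,4)$, and let $\rho_i$ be the inverse of the ordering obtained by interchanging $i$ and $i+1$ (modulo $5$). The matrix of~\cite{dk} has diagonal entries $4$, entries $1$ at $(\rho,\rho_i)$, and entries at most $2$ at $(\rho_i,\rho_j)$ for $i\neq j$. For the last claim it suffices, by symmetry, to note that $\rho_0^{-1}$, $\rho_1$ and $\rho_2$ are each one interchange away from $(0\,2\,4\,3\,1)$. Weight $7/22$ on $\rho$ and $3/22$ on each $\rho_i$ gives a value at most $43/22=1.9545\ldots$, whereas $Z(5,n)$ corresponds to the value $2$. The lower bound $1.9544$ computed in~\cite{dk} is thus essentially the true minimum.

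\section{Finding a lower bound for the rank problem}\label{rank}

We show first that the blocks $Q_{bb}$ are nonsingular, and then that this forces the other blocks to have large rank.

\subsection{The diagonal blocks}

\begin{lemma}\label{diagonal}
Let $b\in B$. If $s=1$, or if no two edges incident with $b$ cross, then $Q_{bb}$ is nondegenerate.
\end{lemma}

\begin{proof}
Number the neighbours of $b$ as $1,\dots,d$ in the order $<_b$, and drop $b$ from the notation. We may assume $d\ge s+1$, since otherwise $U_b=0$.

Suppose that $s=1$. Here we argue as in~\cite{ss}; the idea goes back to Papadakis and Petrotou~\cite{pp}. Each $u_a$ lies in $\KK$ and $\sum_a u_a=0$, so
\[
Q(u,u)=\sum_{a<a'}(t_a+t_{a'})u_au_{a'}=\sum_a t_au_a\sum_{a'\ne a}u_{a'}=\sum_a t_au_a^2 .
\]
The derivative of this expression with respect to $t_a$ is $u_a^2$. Therefore $Q(u,u)\neq0$ whenever $u\ne0$.

Suppose now that no two edges at $b$ cross. Then $Q_{bb}$ is the restriction to $U=U(\{1,\dots,d\})$ of the form
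\[
\beta(u,v)=\sum_{a<a'}(t_a+t_{a'})\,u_a(t_{a'})\,v_{a'}(t_a)
\]
on $V^d$. Put $p=d-s-1$, so that $\dim U=ps$. Let $\mathcal N(p,s)$ be the statement that $\beta$ is nondegenerate on $U$. It is trivially true if $p=0$ or $s=0$. We prove
\[
\mathcal N(p,s)\iff\mathcal N(s,p),\qquad\text{and}\qquad
\mathcal N(p-s,s)\Longrightarrow\mathcal N(p,s)\quad\text{for }p\ge s\ge1 .
\]
Induction on $p+s$ then gives $\mathcal N(p,s)$ in all cases.

\medskip\noindent\emph{Exchanging $p$ and $s$.}
Let $w_a=\prod_{a'\ne a}(t_a+t_{a'})^{-1}$. Lagrange interpolation gives $\sum_aw_at_a^k=0$ for $0\le k\le d-2$. Hence $F\mapsto\bigl(w_aF(t_a,y)\bigr)_a$ maps the polynomials $F(x,y)$ with $\deg_xF<p$ and $\deg_yF<s$ into $U$. The map is injective, and so it is an isomorphism by comparison of dimensions. In these terms
\[
\beta(F,F')=\sum_{a<a'}w_aw_{a'}(t_a+t_{a'})\,F(t_a,t_{a'})\,F'(t_{a'},t_a).
\]
Exchanging the two variables in both $F$ and $F'$ exchanges $p$ with $s$ and transposes the form. This proves the equivalence.

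\medskip\noindent\emph{Passing from $p-s$ to $p$.}
We now have $d\ge2s+1$. Let $U'\subseteq U$ consist of the elements that vanish in positions $1,\dots,s$. The form $\beta$ on $U'$ is the one in $\mathcal N(p-s,s)$, with labels $t_{s+1},\dots,t_d$. Choose a basis of $U'$ over $\KK'=\FF_2(t_{s+1},\dots,t_d)$.

Write $\tau_c=t_{s+c}$ for $1\le c\le s$. Let $\ell_1,\dots,\ell_s\in V$ be the Lagrange polynomials for the nodes $\tau_1,\dots,\tau_s$. Let $L_{s+1},\dots,L_{2s+1}$ be those for the nodes $t_{s+1},\dots,t_{2s+1}$. For $1\le c,k\le s$, let $v_{ck}\in V^d$ have entry $\ell_k$ in position $c$, entry $L_a(t_c)\,\ell_k$ in position $a$ for $s+1\le a\le2s+1$, and zeros elsewhere. Since $\sum_aL_a(t_c)t_a^j=t_c^j$ for $j\le s$, we have $v_{ck}\in U$.

These $s^2$ vectors and the basis of $U'$ together form a basis of $U$. The Gram determinant of $\beta$ in this basis is a polynomial in $t_1,\dots,t_s$ over $\KK'$. It is enough to show that it is nonzero after the substitution
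\[
t_c=\tau_c+\eps\qquad(1\le c\le s),
\]
where $\eps$ is an indeterminate.

First put $\eps=0$, and denote the resulting form by $\beta_0$. The vector $v_{ck}$ becomes the vector $v^0_{ck}$ with entry $\ell_k$ in positions $c$ and $s+c$ and zeros elsewhere. These two positions now have the same label, so their contributions cancel except for the positions between them. For \emph{every} $u\in V^d$ we obtain
\[
\beta_0(v^0_{ck},u)=\beta_0(u,v^0_{ck})=\sum_{c<a<s+c}(\tau_c+t_a)\,\ell_k(t_a)\,u_a(\tau_c).
\]
The labels $t_a$ in this sum are the $\tau_j$ with $j\ne c$, each occurring once. Thus
\begin{equation}\label{limit}
\beta_0(v^0_{ck},u)=\beta_0(u,v^0_{ck})=
\begin{cases}
(\tau_c+\tau_k)\,u_k(\tau_c)&\text{if }k>c,\\
0&\text{if }k=c,\\
(\tau_c+\tau_k)\,u_{s+k}(\tau_c)&\text{if }k<c.
\end{cases}
\end{equation}

Let $M$ be the Gram matrix of $\beta_0$ on the vectors $v^0_{ck}$ with $c\ne k$ and the basis of $U'$. For $k>c$, the row of $v^0_{ck}$ has exactly one nonzero entry, in the column of $v^0_{kc}$. Likewise its column has exactly one nonzero entry, in the row of $v^0_{kc}$. Expanding $\det M$ along all these rows and columns leaves the Gram determinant of $U'$, which is nonzero by hypothesis. So $M$ is nonsingular.

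It remains to account for the vectors $v_{cc}$. By~\eqref{limit}, their rows and columns in the full Gram matrix are divisible by $\eps$. We have $v_{cc}\equiv v_{cc}^0$ modulo $\eps$, and $v^0_{cc}$ is $\beta_0$-orthogonal, on both sides, to all of $V^d$. Consequently
\[
\beta(v_{cc},v_{kk})\equiv\beta(v^0_{cc},v^0_{kk})\pmod{\eps^2}.
\]
If $c\ne k$, each term on the right contains a factor $\ell_c(t_{a'})\ell_k(t_a)$ with $t_{a'}\equiv\tau_k$ and $t_a\equiv\tau_c$ modulo $\eps$. It is therefore divisible by $\eps^2$. If $c=k$, there is a single term, namely $\eps\,\ell_c(\tau_c)\ell_c(\tau_c+\eps)\equiv\eps$ modulo $\eps^2$.

Divide the $s$ rows of the vectors $v_{cc}$ by $\eps$, and then put $\eps=0$. The Gram matrix becomes
\[
\begin{pmatrix}I_s&*\\0&M\end{pmatrix},
\]
which is nonsingular. This proves $\mathcal N(p,s)$.
\end{proof}

\subsection{A Tur\'an-type inequality for ranks}

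Consider a symmetric matrix of rank at most $h$ with no zero on its diagonal. The graph of its nonzero off-diagonal entries has no independent set of size $h+1$, so Tur\'an's theorem gives a lower bound on the number of these entries. The same bound holds for block matrices, with ranks in place of entries.

\begin{proposition}\label{turan}
Let $Q$ be a symmetric bilinear form of rank at most $h$ on a finite-dimensional space $W=\bigoplus_{b\in B}U_b$ over an infinite field. Suppose that each diagonal block $Q_{bb}$ is nondegenerate. Then, for every integer $r\ge1$,
\[
\sum_{\{b,b'\}\subseteq B,\ b\ne b'}\operatorname{rank}Q_{bb'}\ \ge\ r\dim W-\binom{r+1}{2}h .
\]
\end{proposition}

\begin{proof}
Let $\rho$ denote the left side, and let $R\subseteq W$ be the radical of $Q$. Its codimension is at most $h$. Choose distinct scalars $x_b$ $(b\in B)$. Let $\mathcal M$ be the space of families $P=(P_b)_{b\in B}$ of vector polynomials
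\[
P_b(X)=\sum_{i=0}^{r-1}P_{b,i}X^i,\qquad P_{b,i}\in U_b,
\]
that satisfy
\begin{equation}\label{conditions}
\mu_{i,j}(P):=\sum_b x_b^{\,j}P_{b,i}\ \in R\qquad\text{for }0\le j\le i\le r-1 .
\end{equation}
Then $\dim\mathcal M\ge r\dim W-\binom{r+1}{2}h$. We show that $\dim\mathcal M\le\rho$.

For $b\ne b'$, let $E_{bb'}$ be the quotient of $U_b$ by the subspace of vectors orthogonal to $U_{b'}$. The form $Q$ induces a perfect pairing between $E_{bb'}$ and $E_{b'b}$. Let $E$ be the direct sum of the $E_{bb'}$ over all ordered pairs $b\ne b'$. It has dimension $2\rho$ and carries the nondegenerate bilinear form
\[
\langle\alpha,\gamma\rangle=\sum_{b\ne b'}(x_b-x_{b'})\,Q(\alpha_{bb'},\gamma_{b'b}).
\]
Define $\phi:\mathcal M\to E$ by letting $\phi(P)_{bb'}$ be the class of $P_b(x_{b'})$.

\medskip\noindent\emph{The image of $\phi$ is totally isotropic.}
Let $P,P'\in\mathcal M$. We may add the terms with $b=b'$ to the sum, since they are zero. Using the notation $\mu_{i,j}$ for all $j\ge0$, we get
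\[
\langle\phi(P),\phi(P')\rangle=\sum_{i,l<r}\Bigl(Q\bigl(\mu_{i,l+1}(P),\mu_{l,i}(P')\bigr)-Q\bigl(\mu_{i,l}(P),\mu_{l,i+1}(P')\bigr)\Bigr).
\]
In the first term, either $l+1\le i$ or $i\le l$. In the second, either $l\le i$ or $i+1\le l$. In every case one of the two arguments lies in $R$, by~\eqref{conditions}. The sum is therefore zero, and $\dim\phi(\mathcal M)\le\frac12\dim E=\rho$.

\medskip\noindent\emph{The map $\phi$ is injective.}
Let $\phi(P)=0$. We prove by induction on $k\le r$ that $(X-x_b)^k$ divides $P_b$ for every $b$. The case $k=r$ gives $P=0$.

Suppose that $k<r$ and $P_b=(X-x_b)^k\widetilde P_b$ for all $b$. In the polynomial quotient of $X^i$ by $(X-x)^k$, each coefficient is an integer multiple of a power $x^j$ with $j\le i$. Hence every coefficient of $\sum_b\widetilde P_b(X)$ is a linear combination of the vectors in~\eqref{conditions}. It follows that
\[
\sum_b\widetilde P_b(x_{b'})\in R\qquad\text{for each }b'\in B .
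\]
For $b\ne b'$, the vector $\widetilde P_b(x_{b'})=(x_{b'}-x_b)^{-k}P_b(x_{b'})$ is orthogonal to $U_{b'}$, because $\phi(P)=0$. So the remaining term $\widetilde P_{b'}(x_{b'})$ is orthogonal to $U_{b'}$ as well. It lies in $U_{b'}$, and $Q_{b'b'}$ is nondegenerate, so it is zero. Thus $(X-x_{b'})^{k+1}$ divides $P_{b'}$, which completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Take a drawing $\dd$ with $\Cr_\Sigma(G)$ crossings, so that adjacent edges do not cross. If $s=1$, take instead a drawing attaining $\iocr_\Sigma(G)$. In either case Lemma~\ref{diagonal} applies to every $b\in B$. By Lemma~\ref{reduction} and Proposition~\ref{turan}, the number of pairs of nonadjacent edges that cross an odd number of times in $\dd$ is at least
\[
rs\bigl(e-(s+1)n\bigr)-\binom{r+1}{2}\Bigl(2s(m-s-1)+s(s+1)g\Bigr).
\]
This equals the expression in the theorem.\qed

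\section{Consequences for the crossing numbers of $K_{m,n}$ and $K_n$}\label{consequences}

We begin with the exact results. They use the following theorem of Ringel~\cite{ringel1,ringel2}: for $m,n\ge2$, the graph $K_{m,n}$ embeds in $\Sigma$ if and only if $g\ge(m-2)(n-2)/2$.

\begin{theorem}\label{four}
Let $\Sigma$ have Euler genus $g$, and let $r=\floor{n/(g+2)}$. Then
\[
\iocr_\Sigma(K_{4,n})=\Cr_\Sigma(K_{4,n})=r\bigl(2n-(g+2)(r+1)\bigr).
\]
\end{theorem}

\begin{proof}
The lower bound is trivial if $r=0$. Otherwise it is Theorem~\ref{main} with $m=4$ and $s=1$.

For the upper bound, embed $K_{4,g+2}$ in $\Sigma$. Write $n=r(g+2)+q$ with $0\le q<g+2$. Replace $q$ of the $g+2$ vertices of the second class by $r+1$ copies each, and the others by $r$ copies each. Place the copies of a vertex along a short segment through it, chosen so that two of its edges leave on each side. Draw the new edges parallel to the old ones. Two copies of the same vertex then produce one crossing on each side of the segment, and there are no other crossings. The total is
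\[
q(r+1)r+(g+2-q)\,r(r-1)=r\bigl(2n-(g+2)(r+1)\bigr).\qedhere
\]
\end{proof}

The strong Hanani--Tutte theorem says that $\iocr(G)=0$ only if $G$ is planar. Fulek and Kyn\v{c}l showed that its analogue fails on the orientable surface of genus $4$~\cite{fk1}. They proved that it holds for $K_{3,n}$~\cite{fk2}, and they obtained an approximate version for $K_{m,n}$~\cite{fk3}. We get the exact statement.

\begin{theorem}\label{ht}
For all $m$, $n$ and $\Sigma$, we have $\iocr_\Sigma(K_{m,n})=0$ if and only if $K_{m,n}$ embeds in $\Sigma$.
\end{theorem}

\begin{proof}
We may assume $m,n\ge3$. Theorem~\ref{main} with $r=s=1$ gives $\iocr_\Sigma(K_{m,n})\ge(m-2)(n-2)-2g$. If the left side is zero, then $K_{m,n}$ embeds in $\Sigma$ by Ringel's theorem. The converse is clear.
\end{proof}

For larger graphs, consider the parameters
\[
A_\Sigma(m)=\liminf_{n\to\infty}\frac{\Cr_\Sigma(K_{m,n})}{n^2},\qquad
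B_\Sigma=\liminf_{n\to\infty}\frac{\Cr_\Sigma(K_{n,n})}{n^4},\qquad
C_\Sigma=\liminf_{n\to\infty}\frac{\Cr_\Sigma(K_n)}{n^4}.
\]
Fix $m$ and $1\le s\le m-2$, and optimize $r$ in~\eqref{complete}. This gives
\begin{equation}\label{fixedm}
A_\Sigma(m)\ \ge\ \frac{s(m-s-1)^2}{4m+2(s+1)(g-2)} .
\end{equation}

For the torus and $m\ge3$, take $s=\floor{m/3}$. For $m=3s$, $3s+1$, $3s+2$, the numerator of~\eqref{fixedm} is $s(2s-1)^2$, $4s^3$, $s(2s+1)^2$, respectively. It exceeds $\frac4{27}m(m-1)(m-2)$ by $s/9$, $4s/9$, $s/9$, respectively. Hence
\[
A_{\mathbb T}(m)\ge\frac{(m-1)(m-2)}{27},\qquad\text{while}\qquad
\frac{T(m,n)}{n^2}\to\frac{(m-1)(m-2)}{24}.
\]

Next, put $m=n$ and $r=s=\floor{xn}$ in~\eqref{complete}, where $0<x<1$. We obtain
\[
B_\Sigma\ \ge\ x^2\Bigl((1-x)^2-\frac g2\,x^2\Bigr).
\]
For $g=2$, the choice $x=1/3$ gives $1/27$. For $g=1$, the choice $x=(3-\sqrt5)/2$ gives $(5\sqrt5-11)/4$.

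Finally, split the vertices of an optimal drawing of $K_{2n}$ at random into two sets of size $n$. Each crossing involves four distinct vertices. It survives in the resulting drawing of $K_{n,n}$ with probability $n(n-1)/\bigl((2n-1)(2n-3)\bigr)$, which tends to $1/4$. Since $\Cr_\Sigma(K_n)$ is nondecreasing in $n$, it follows that $C_\Sigma\ge B_\Sigma/4$.

Collecting these estimates, we have the following.

\begin{theorem}\label{asymptotic}
On the torus, for each fixed $m\ge3$,
\[
\liminf_{n\to\infty}\frac{\Cr_{\mathbb T}(K_{m,n})}{T(m,n)}\ge\frac89 .
\]
On the torus and on the Klein bottle, $B_\Sigma\ge1/27$ and $C_\Sigma\ge1/108$. On the projective plane,
\[
B_{\mathbb P}\ge\frac{5\sqrt5-11}{4}>0.04508,\qquad
C_{\mathbb P}\ge\frac{5\sqrt5-11}{16}>0.01127 .\eqno\square
\]
\end{theorem}

The bounds for $B_{\mathbb T}$, $C_{\mathbb T}$ and $C_{\mathbb P}$ are, respectively, $8/9$, more than $0.813$, and more than $0.916$ of the upper bounds in~\eqref{upper}.

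We end in the plane, where the same ratio $8/9$ appears in the Crossing Lemma for bipartite graphs. Suppose that $G$ is bipartite with $N=m+n$ vertices and $e$ edges, and that $e/N\to\infty$. Apply Theorem~\ref{main} with $s=\floor{e/(3n)}\le m/3$ and $r=\floor{e/(3m)}$. We get
\[
\Cr(G)\ \ge\ rs\Bigl(\frac e3-N\Bigr)=(1-o(1))\frac{e^3}{27mn}\ \ge\ \Bigl(\frac4{27}-o(1)\Bigr)\frac{e^3}{N^2}.
\]
The best earlier constant known to us is about $1/13.9$, due to B\"ungener and Pfister~\cite{bp}.

The constant $4/27$ cannot be replaced by anything larger than $1/6$. To see this, take an $L\times L$ grid of points, and join $(i,j)$ to $(i+k,j+1)$ by a segment for $0\le k<w$, whenever both points are present. Let $w\to\infty$ with $w=o(L)$. The graph is bipartite and has $(1-o(1))wN$ edges. For $k<k'$, an edge with parameter $k$ crosses at most $k'-k-1$ edges with parameter $k'$, so there are at most $\binom w3N$ crossings. This drawing consists of parallel strips, and drawings of the same kind on the torus have about $T(m,n)$ crossings. Whether they are asymptotically optimal, in either setting, remains open.

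\end{document}
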